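\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\Td}{T_{\lambda,\delta}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large spheres and oscillatory integrals with folds]
{A short proof of the Bennett--Seeger theorem\\
on large spheres and oscillatory integrals with folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp estimates of Bennett and Seeger for
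oscillatory integral operators in the plane with two-sided folds and a
curvature condition, including the logarithmic endpoint bound and the
matching lower bounds. The part of the operator at distance $\delta$ from
the fold is controlled by its restrictions to single squares of side
$\delta$, and on such a square it is an average of Carleson--Sj\"olin
operators. In particular we recover the optimal Fourier extension
estimates on large spheres in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d\sigma$ be surface measure on the unit sphere
$\bbS^d\subset\R^{d+1}$. The Fourier extension of $f\in L^1(\bbS^d)$ is
\[
\widehat{f d\sigma}(\xi)=\int_{\bbS^d}e^{-i\inn{\theta}{\xi}}f(\theta)\,
d\sigma(\theta).
\]
We are concerned with bounds for this function on the sphere $\la\bbS^d$,
equipped with its surface measure, which do not depend on the radius. For
$d=1$ the sharp bounds follow from work of Greenleaf and Seeger
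\cite{GS99}; see also \cite{BCSV}. The case $d=2$ was settled by Bennett
and Seeger.

\begin{theorem}[\cite{BS}]\label{sphere}
Let $1\le p,q\le\infty$. The map $f\mapsto\widehat{fd\sigma}$ is bounded
from $L^p(\bbS^2)$ to $L^q(\la\bbS^2)$, uniformly in $\la>0$, precisely
when $q>5/2$ and $q\ge 3p'/2$.
\end{theorem}

Here $p'$ is the conjugate exponent. Theorem \ref{sphere} is a special case
of a result on the operators
\[
T_\la f(x)=\int_{\R^2} e^{i\la\phi(x,y)}\chi(x,y)f(y)\,dy,\qquad x\in\R^2,
\]
where $\chi\in C_0^\infty(\R^2\times\R^2)$, and $\phi$ is real and smooth
near $\supp\chi$. Write $\phi_{xy}$ for the matrix $(\phi_{x_iy_j})$ and
put $\cL=\{(x,y):\det\phi_{xy}=0\}$. The canonical relation of $\phi$ is
called \emph{folding} if at each point of $\cL\cap\supp\chi$ the matrix
$\phi_{xy}$ has rank one and, for nonzero vectors $a$, $b$,
\begin{align}
\phi_{xy}b=0\quad&\implies\quad\inn{b}{\nabla_y}\det\phi_{xy}\ne0,
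\label{foldL}\\
a^T\phi_{xy}=0\quad&\implies\quad\inn{a}{\nabla_x}\det\phi_{xy}\ne0.
\label{foldR}
\end{align}
By \eqref{foldL} the sets $\cL_x=\{\phi_x(x,y):(x,y)\in\cL\}$ are locally
smooth curves. The \emph{curvature condition} is that
\begin{equation}\label{curv}
\text{the curves $\cL_x$ have nowhere vanishing curvature.}
\end{equation}

For folding canonical relations the $L^2$ norm of $T_\la$ is
$O(\la^{-5/6})$; see Melrose and Taylor \cite{MT} and Pan and Sogge
\cite{PanSo}. Under \eqref{foldL} and \eqref{curv} alone, Greenleaf and
Seeger \cite{GS94} proved \eqref{main1} below for $q\ge3$, and Bak and
Seeger \cite{BakS} later refined the case $q=3$ to a Lorentz space bound.
Our purpose is to give a short proof of the main theorem of \cite{BS}, which
reaches the optimal range.\footnote{We write $X\lc Y$ for $X\le CY$, and
$X\approx Y$ for $X\lc Y\lc X$. Constants may depend on $\phi$, $\chi$ and
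the Lebesgue exponents, but never on $\la$ or on the parameters of a
decomposition. We read $L^{\infty,1}$ as $L^\infty$.}

\begin{theorem}[\cite{BS}]\label{main}
Assume that the canonical relation of $\phi$ is folding and that
\eqref{curv} holds. Then, for $\la\ge2$,
\begin{align}
\|T_\la\|_{L^p\to L^q}&\lc\la^{-2/q},
&&q\ge\tfrac{3p'}2,\quad q>\tfrac52,\label{main1}\\
\|T_\la\|_{L^q\to L^q}&\lc
\la^{-\frac23-\frac1{3q}}(\log\la)^{\frac12-\frac1q},
&&2\le q<\tfrac52,\label{main2}\\
\|T_\la\|_{L^{5/2,1}\to L^{5/2,\infty}}&\lc\la^{-4/5}(\log\la)^{1/10}.
\label{main3}
\end{align}
If $\chi$ does not vanish identically on $\cL$, then for
$1\le p,q\le\infty$ and all large $\la$
\begin{equation}\label{main4}
\|T_\la\|_{L^{p,1}\to L^{q,\infty}}\gc
\max\big\{\la^{-\frac2q},\ \la^{-\frac2{3p'}-\frac1q},\
\la^{-\frac23-\frac1{3q}}(\log\la)^{\frac12-\frac1q}\big\}.
\end{equation}
\end{theorem}

The only earlier proof known to us is the original one. There $T_\la$ is
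split into pieces $\Td$ on which $|\det\phi_{xy}|\approx\delta$, and the
difficulty is to estimate $\Td$ on the line $q=3p'$ with the right power of
$\delta$. For model phases this is done by freezing one $y$ variable and
using the Carleson--Sj\"olin theorem and H\"older's inequality
\cite[\S5]{BS}. For general phases the curve $\{y:(x,y)\in\cL\}$ changes its
shape with $x$. To cope with this, Bennett and Seeger square $\Td f$, make a
Whitney decomposition of the resulting bilinear operator, subdivide further
in all variables at each Whitney scale, and reassemble the pieces by a chain
of orthogonality lemmata \cite[\S\S6--8]{BS}.

We show that the model argument suffices for all phases. If $x$ is confined
to a square of side $\delta$ then the curve $\{y:(x,y)\in\cL\}$ moves only
by $O(\delta)$, so one can slice along its translates. Moreover nothing is
lost by so confining $x$ (Lemma \ref{loc}). The reason is that, by
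\eqref{foldR}, the position of a wave packet and one component of its
frequency determine, up to $O(\delta)$, the place to which $\Td$ sends it.
A related frequency localization is one of the steps in the bilinear
analysis of \cite[Lemmata 6.2, 6.3]{BS}. What is new here is to perform it
once, for the linear operator and at the single scale $\delta$. The bilinear
analysis then becomes unnecessary. We keep from \cite{BS} the statement of
the dyadic estimates and their summation by Bourgain's method \cite{Bo}.

Our lower bounds, like those in \cite{BS}, combine a Kakeya set with random
signs, following Beckner, Carbery, Semmes and Soria \cite{BCSS}. We use the
configuration sketched for the sphere at the end of \cite[\S3]{BS}.
Modulating the test functions by the phase itself makes it work in general,
with no normal forms and no intermediate scale $\la^{-1/6}$.

No result of \cite{BS} is used. Apart from textbook facts we rely only on
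H\"ormander's estimates for nondegenerate operators (Theorem \ref{horm}) and
on Keich's Kakeya set, both of which are also used in \cite{BS}.

\medskip
{\it Structure of the paper.} The consequences of the hypotheses that we
need are collected in \S\ref{prep}, where Theorem \ref{sphere} is also
deduced. The lower bounds are proved in \S\ref{lower}. In \S\ref{dec} we
state the estimates for $\Td$ and derive the upper bounds from them. These
estimates are reduced to a single square in \S\ref{locsec} and proved in
\S\ref{square}.

\section{Preliminaries on the phase function}\label{prep}

Fix a point of $\cL\cap\supp\chi$. After translations and rotations in $x$
and in $y$ this point is the origin, and we may take $a=b=(0,1)$ there.
Then $\phi_{x_1y_1}(0)$ is the only nonzero entry of $\phi_{xy}(0)$. By
\eqref{foldL} and \eqref{foldR} the $y_2$ and $x_2$ derivatives of
$\det\phi_{xy}$ are nonzero at the origin. Hence, near the origin,
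\begin{equation}\label{det}
\det\phi_{xy}(x,y)=e(x,y)\big(y_2-g(x,y_1)\big),\qquad
|e|\approx1,\quad|g_{x_2}|\approx1,
\end{equation}
where $e$ and $g$ are smooth and $g(0,0)=0$.

The Jacobian matrix of $x\mapsto(\phi_{y_1}(x,y),g(x,y_1))$ at the origin is
triangular, with nonzero diagonal entries $\phi_{x_1y_1}$ and $g_{x_2}$.
Thus for $x,z,y$ near $0$
\begin{equation}\label{bilip}
|\phi_{y_1}(x,y)-\phi_{y_1}(z,y)|+|g(x,y_1)-g(z,y_1)|\approx|x-z|.
\end{equation}

The curve $\cL_x$ is parametrized by $\gamma_x(t)=\phi_x(x,t,g(x,t))$, and
$\gamma_0'(0)=(\phi_{x_1y_1}(0),0)$. Let $\gamma_{x,1}$ be the first
component of $\gamma_x$. By \eqref{curv}, for $x,t$ near $0$,
\begin{equation}\label{gamma}
|\gamma_{x,1}'(t)|\approx1,\qquad
|\det(\gamma_x'(t),\gamma_x''(t))|\approx1.
\end{equation}
Let $v(x,t)$ be the unit normal to $\gamma_x'(t)$ which is close to $(0,1)$.
The vector $\gamma_x'(t)$ spans the range of the rank one matrix
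$\phi_{xy}(x,t,g(x,t))$. This and \eqref{gamma} give
\begin{equation}\label{normal}
v(x,t)^T\phi_{xy}(x,t,g(x,t))=0,\qquad |v(x,t)-v(x,t')|\approx|t-t'|.
\end{equation}
We fix a square $U=[-\eps_0,\eps_0]^2$ so small that
\eqref{det}--\eqref{normal} hold for $x,y,z\in U$ and $|t|,|t'|\le\eps_0$.

\subsubsection*{The phase function of the extension problem}
Let $\Xi$, $\Gamma$ be local parametrizations of $\bbS^2$ and let
$\phi(x,y)=-\inn{\Xi(x)}{\Gamma(y)}$. Then
$\det\phi_{xy}=
\inn{\Xi_{x_1}\times\Xi_{x_2}}{\Gamma_{y_1}\times\Gamma_{y_2}}$
is a nonvanishing multiple of $\inn\Xi\Gamma$. Where $\Xi\perp\Gamma$, the
kernel of $\phi_{xy}$ is spanned by the vector $b$ with $\Gamma'b=\Xi$, and
$\inn b{\nabla_y}\inn\Xi\Gamma=1$. This gives \eqref{foldL}, and
\eqref{foldR} follows by symmetry. The curve $\cL_x$ lies on the image of
the unit circle of $\Xi(x)^\perp$ under the isomorphism
$-\Xi'(x)^T:\Xi(x)^\perp\to\R^2$. This image is an ellipse, so \eqref{curv}
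holds. Since
\[
\|\widehat{fd\sigma}\|_{L^q(\la\bbS^2)}
=\la^{2/q}\|\widehat{fd\sigma}(\la\,\cdot)\|_{L^q(\bbS^2)},
\]
Theorem \ref{sphere} follows from \eqref{main1}, \eqref{main4} and a
partition of unity, the case $\la\le2$ being trivial.

\section{Lower bounds}\label{lower}

We prove \eqref{main4}. Apply \S\ref{prep} at a point of $\cL$ where
$\chi\ne0$. After multiplying $\chi$ by a constant and shrinking $U$ we have
$|\chi-1|\le1/4$ on $U\times U$. If $f(y)=e^{-i\la\phi(0,y)}\one_U(y)$ then
$|T_\la f(x)|\gc1$ for $|x|\le c\la^{-1}$, which gives the lower bound
$\la^{-2/q}$.

In the rest of this section $\delta=\la^{-1/3}$ and $\la$ is large.

\begin{lemma}\label{tube}
Let $C_0\ge1$ and let $\kappa>0$ be sufficiently small, depending on $C_0$
and $\phi$. Suppose that $z$ and $w=(t,g(z,t))$ belong to $\frac12U$. Let
$R$ be a $\delta\times\delta^2$ rectangle in the disc $B(z,C_0\delta)$, with
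center $x_R$ and long side parallel to $v(z,t)$, and set
\[
f(y)=e^{-i\la\phi(x_R,y)}\one_{B(w,\kappa\delta)}(y).
\]
Then $|T_\la f|\ge\kappa^2\delta^2$ on $R$.
\end{lemma}

\begin{proof}
For $x\in R$ and $|y-w|\le\delta$ we have, by \eqref{normal},
\[
\nabla_y\big(\phi(x,y)-\phi(x_R,y)\big)
=\phi_{xy}(z,w)^T(x-x_R)+O(\delta^2)=O(\delta^2).
\]
As $\la\delta^3=1$, the phase $\la(\phi(x,y)-\phi(x_R,y))$ varies by
$O(\kappa)$ on $B(w,\kappa\delta)$. Hence $|T_\la f(x)|$ is at least half
the area of this disc.
\end{proof}

A single such function gives
$\|T_\la\|_{L^{p,1}\to L^{q,\infty}}\gc\delta^{2+3/q-2/p}$, which is the
second bound in \eqref{main4}. The third is a consequence of the following
statement.

\begin{proposition}
There is a function $f$ with $|f|\le\one_U$ such that
$|T_\la f|\gc\delta^2(\log\la)^{1/2}$ on a set of measure
$\gc\delta/\log\la$.
\end{proposition}

\begin{proof}
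By Keich's theorem \cite{Ke} there is a set $K\subset B(0,C_0)$, with $C_0$
an absolute constant, which contains a translate of every $1\times\delta$
rectangle and has measure $O(1/\log(1/\delta))$. For integers
$|j|,|k|\le c/\delta$, with $c$ small, put
\[
z_j=(0,3C_0j\delta),\qquad w_{jk}=(k\delta,g(z_j,k\delta)).
\]
Choose a $\delta\times\delta^2$ rectangle $R_{jk}\subset z_j+\delta K$ with
long side parallel to $v(z_j,k\delta)$, and let $f_{jk}$ be the function
which Lemma \ref{tube} associates with $z_j$, $w_{jk}$, $R_{jk}$. Since
$|g_{x_2}|\approx1$, the mutual distances of the points $w_{jk}$ are
$\gc\delta$. So for small $\kappa$ the $f_{jk}$ have disjoint supports, and
$|\sum\pm f_{jk}|\le\one_U$ for every choice of signs.

Let $N=\sum_{j,k}\one_{R_{jk}}$. Then $\int N\approx\delta$, while $N$
vanishes outside the set $\bigcup_j(z_j+\delta K)$, of measure
$O(\delta/\log\la)$. Hence $\int_GN\gc\delta$ for
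$G=\{N\ge c_1\log\la\}$, if $c_1$ is small. Rectangles with different $j$
are disjoint, and by \eqref{normal} the angle between $R_{jk}$ and $R_{jk'}$
is $\approx\delta|k-k'|$. Thus, as in C\'ordoba \cite{Co},
\[
\int N^2=\sum_{j,k,k'}|R_{jk}\cap R_{jk'}|
\lc\sum_{j,k,k'}\frac{\delta^3}{1+|k-k'|}\lc\delta\log\la ,
\]
and the Cauchy--Schwarz inequality yields $|G|\gc\delta/\log\la$.

For $x\in G$, Lemma \ref{tube} gives
$\sum|T_\la f_{jk}(x)|^2\gc\delta^4\log\la$. For independent random signs,
the Paley--Zygmund inequality shows that
$|\sum\pm T_\la f_{jk}(x)|^2\ge\frac12\sum|T_\la f_{jk}(x)|^2$ with
probability at least $1/12$. By Fubini's theorem, some choice of signs
achieves this on a subset of $G$ of measure at least $|G|/12$.
\end{proof}

\section{The dyadic decomposition}\label{dec}

We turn to the upper bounds. We shall use the following results from
\cite[\S1]{H}; part (ii) is H\"ormander's form of the Carleson--Sj\"olin
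theorem \cite{CS}. Put $\Lambda_4(\mu)=(\log\mu)^{1/4}$, and
$\Lambda_s(\mu)=1$ for $s>4$.

\begin{theorem}[\cite{H}]\label{horm}
Let $\Psi$ be real and smooth on a compact box $D\subset\R^m\times\R^n$, let
$a$ be smooth and supported in the interior of $D$, and for $\mu\ge2$ let
\[
Sh(u)=\int e^{i\mu\Psi(u,t)}a(u,t)h(t)\,dt.
\]

{\rm(i)} If $m=n$ and $|\det\Psi_{ut}|\ge c>0$ on $D$, then
$\|S\|_{L^{s'}\to L^s}\le C\mu^{-n/s}$ for $s\ge2$.

{\rm(ii)} If $m=2$, $n=1$ and $|\det(\Psi_{ut},\Psi_{utt})|\ge c>0$ on $D$,
then $\|S\|_{L^r\to L^s}\le C\Lambda_s(\mu)\mu^{-2/s}$ for $s=3r'\ge4$.

The constants $C$ depend only on $s$, $c$, $D$ and on bounds for finitely
many derivatives of $\Psi$ and $a$.
\end{theorem}

By a partition of unity we may take $\chi$ to be supported close to one
point. If this point is not in $\cL$ then part (i) gives
$\|T_\la\|_{L^p\to L^q}\lc\la^{-2/q}$ for all $q\ge2$ and $p\ge q'$, which
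implies \eqref{main1}--\eqref{main3}. We may therefore work in the setting
of \S\ref{prep}, with $\chi$ supported where $|x|,|y|\le\eps$. Here
$\eps\ll\eps_0$ is a small constant depending only on $\phi$. We may also
assume $\la\ge\eps^{-3}$.

Let $\beta_0\in C_0^\infty((-1,1))$ be real and equal to $1$ on
$[-\frac12,\frac12]$, and let $\beta(t)=\beta_0(t)-\beta_0(2t)$. For
$\delta=2^j\la^{-1/3}$, $j=0,1,2,\dots$, set
\[
\chi_\delta(x,y)=\chi(x,y)\,\beta\Big(\frac{y_2-g(x,y_1)}{\delta}\Big),
\]
with $\beta_0$ in place of $\beta$ when $j=0$. Let $\Td$ be the operator
with phase $\la\phi$ and amplitude $\chi_\delta$. Then
$T_\la=\sum_\delta\Td$, and only terms with $\delta\lc\eps$ occur.

\begin{proposition}\label{pieces}
We have
\begin{align}
\|\Td\|_{L^2\to L^2}&\lc\delta^{-1/2}\la^{-1},\label{L2}\\
\|\Td\|_{L^r\to L^s}&\lc\Lambda_s(\la)\,\delta^{3/s}\la^{-2/s},
\qquad s=3r',\quad4\le s\le6.\label{Lrs}
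\end{align}
\end{proposition}

The decomposition and \eqref{L2} go back to Phong and Stein \cite{PS},
Cuccagna \cite{Cu}, and Greenleaf and Seeger \cite{GS99}, while \eqref{Lrs}
is the main estimate of \cite{BS}. We prove both, since our method gives
\eqref{L2} at little extra cost.

\begin{proof}[Proof of \eqref{main1}--\eqref{main3}, given Proposition
\ref{pieces}]
Interpolation between \eqref{L2} and the case $r=s=4$ of \eqref{Lrs} gives
\[
\|\Td\|_{L^q\to L^q}\lc
\delta^{2-\frac5q}\la^{-\frac2q}(\log\la)^{\frac12-\frac1q},
\qquad2\le q\le4.
\]
For $q<5/2$ the sum over $\delta\ge\la^{-1/3}$ is dominated by its first
term, and \eqref{main2} follows.

Next let $|f|\le\one_E$ and $\alpha,\tau>0$. We use \eqref{L2} for
$\delta>\tau$ and \eqref{Lrs} for $\delta\le\tau$. By Chebyshev's
inequality,
\[
|\{|T_\la f|>\alpha\}|\lc\la^{-2}\big(\alpha^{-2}\tau^{-1}|E|
+\Lambda_s(\la)^s\alpha^{-s}\tau^3|E|^{s-3}\big).
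\]
When $\tau$ makes the two terms equal, the right side is
$2\la^{-2}\alpha^{-(s+6)/4}(\Lambda_s(\la)|E|)^{s/4}$. Thus
\begin{equation}\label{weak}
\|T_\la\|_{L^{p,1}\to L^{q,\infty}}\lc\Lambda_s(\la)^{1/p}\la^{-2/q},
\qquad p=\frac{s+6}s,\quad q=\frac{s+6}4=\frac{3p'}2.
\end{equation}
The case $s=4$ is \eqref{main3}. Taking $s>4$ close to $4$ and interpolating
\eqref{weak} with the trivial $L^1\to L^\infty$ bound by the real method, we
get $\|T_\la\|_{L^{p,q}\to L^q}\lc\la^{-2/q}$ whenever
$5/2<q=3p'/2<\infty$. Here $p<q$, so that $L^p\subset L^{p,q}$. This proves
\eqref{main1} on the line $q=3p'/2$, the case $q=\infty$ being trivial.
Larger $p$ follow by H\"older's inequality.
\end{proof}

\section{Localization to squares}\label{locsec}

Fix $\delta$. For $z\in\delta\Z^2$ let $Q_z=z+[-\delta/2,\delta/2]^2$. We
consider only those squares which meet $\{|x|\le\eps\}$; they lie well
inside $U$.

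\begin{lemma}\label{loc}
For $2\le r\le s<\infty$,
\[
\|\Td\|_{L^r\to L^s}\lc\sup_z\|\Td\|_{L^r\to L^s(Q_z)}+\la^{-10}.
\]
\end{lemma}

\begin{proof}
Let $f\in L^r$. We may assume that $f$ is supported in $U$, so that
$\|f\|_2\lc\|f\|_r$. Since $\ell^r\subset\ell^s$, it is enough to find
functions $f_z$ such that
\begin{gather}
\sum_z\|f_z\|_r^r\lc\|f\|_r^r,\label{sumz}\\
|\Td(f-f_z)(x)|\lc\la^{-10}\|f\|_2\quad\text{for }x\in Q_z.\label{error}
\end{gather}

Choose a nonnegative $\psi\in C_0^\infty((-1,1))$ with
$\sum_{n\in\Z}\psi(\cdot-n)=1$. Let $P_n$ be the Fourier multiplier operator
in the variable $y_1$ with symbol $\psi(\frac\eta{\la\delta}-n)$. Then
$f=\sum_nP_nf$ in $L^2$, and
\begin{equation}\label{sumn}
\Big(\sum_n\|P_nf\|_r^r\Big)^{1/r}\lc\|f\|_r .
\end{equation}
Indeed, this follows for $r=2$ from Plancherel's theorem, for $r=\infty$
from the uniform $L^1$ bound for the convolution kernels, and in between by
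interpolation.

Fix a constant $M\ge8$ such that the left side of \eqref{bilip} is at most
$M\delta/8$ for $x\in Q_z$. Define $f_z=\sum_n\omega_{z,n}P_nf$, where
\[
\omega_{z,n}(y)=\one_U(y)\,
\beta_0\Big(\frac{y_2-g(z,y_1)}{M\delta}\Big)\,
\beta_0\Big(\frac{\phi_{y_1}(z,y)+n\delta}{M\delta}\Big).
\]
For given $y$ and $z$ there are $O(1)$ integers $n$ with
$\omega_{z,n}(y)\ne0$. For given $y$ and $n$ the same condition determines
both $g(z,y_1)$ and $\phi_{y_1}(z,y)$ up to $O(\delta)$, so by \eqref{bilip}
it holds for only $O(1)$ lattice points $z$. Consequently
\[
\sum_z|f_z(y)|^r\lc\sum_n|P_nf(y)|^r ,
\]
and \eqref{sumz} follows from \eqref{sumn}.

To prove \eqref{error}, fix $x\in Q_z$ and put
$a_n(y)=\chi_\delta(x,y)(1-\omega_{z,n}(y))$. With $\hat f$ denoting the
Fourier transform in $y_1$, we have
\begin{gather*}
\Td(f-f_z)(x)=\frac1{2\pi}\sum_n\iint
\psi\big(\tfrac\eta{\la\delta}-n\big)\,I_n(\eta,y_2)\,\hat f(\eta,y_2)
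\,d\eta\,dy_2,\\
I_n(\eta,y_2)=\int e^{i(\la\phi(x,y)+\eta y_1)}a_n(y)\,dy_1 .
\end{gather*}
On the support of $\chi_\delta(x,\cdot)$ we have
$|y_2-g(z,y_1)|\le\delta+M\delta/8\le M\delta/2$. Hence
$|\phi_{y_1}(z,y)+n\delta|\ge M\delta/2$ on the support of $a_n$. There, for
$|\eta-n\la\delta|\le\la\delta$, the derivative
$\Theta=\la\phi_{y_1}(x,y)+\eta$ of the phase satisfies
\[
|\Theta|\ge\la\delta\big(\tfrac M2-\tfrac M8-1\big)\ge\la\delta .
\]
For $k\ge1$ we also have
$|\partial_{y_1}^k\Theta|\lc\la\le\delta^{-k}|\Theta|$ and
$|\partial_{y_1}^ka_n|\lc\delta^{-k}$. So each integration by parts gains a
factor $(\delta|\Theta|)^{-1}$. Now
$\delta|\Theta|\ge\la\delta^2\ge\la^{1/3}$, and
$\delta|\Theta|\gc\delta|\eta|\ge|\eta|^{2/3}$ if $|\eta|\ge C\la$. Thus
$|I_n(\eta,y_2)|\le C_N(\la+|\eta|)^{-N}$ for every $N$, uniformly in $n$
and $|\eta-n\la\delta|\le\la\delta$. Since $I_n=0$ for $|y_2|>\eps$, the
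Cauchy--Schwarz inequality and Plancherel's theorem give \eqref{error}.
\end{proof}

\section{Proof of Proposition \ref{pieces}}\label{square}

The exponents in the proposition satisfy $2\le r\le s$, and the asserted
bounds exceed $\la^{-10}$. By Lemma \ref{loc} it suffices to estimate
$\Td f$ on one square $Q_z$, uniformly in $z$. Let
$\zeta(u)=\beta_0(u_1)\beta_0(u_2)$.

\subsection{Proof of \eqref{Lrs}}
We substitute
\[
x=z+\delta u,\qquad y=Y_\rho(t):=(t,g(z,t)+\delta\rho),
\]
and set $h_\rho(t)=e^{i\la\phi(z,Y_\rho(t))}f(Y_\rho(t))$ for
$|t|\le2\eps$. Then
\[
\zeta(u)\,\Td f(z+\delta u)=\delta\int_{|\rho|\le C}S_\rho h_\rho(u)\,d\rho,
\]
where $S_\rho$ is the operator of Theorem \ref{horm} with $\mu=\la\delta$,
$D=[-1,1]^2\times[-2\eps,2\eps]$ and
\begin{align*}
\Psi_\rho(u,t)&=\delta^{-1}\big[\phi(z+\delta u,Y_\rho(t))
-\phi(z,Y_\rho(t))\big],\\
a_\rho(u,t)&=\zeta(u)\,\chi(z+\delta u,Y_\rho(t))\,
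\beta\big(\rho-\delta^{-1}[g(z+\delta u,t)-g(z,t)]\big).
\end{align*}
(Again $\beta_0$ replaces $\beta$ if $\delta=\la^{-1/3}$.) Since
$\delta\int\|h_\rho\|_r^r\,d\rho\le\|f\|_r^r$, the inequalities of Minkowski
and H\"older give, for any $1\le r,s<\infty$,
\begin{equation}\label{slice}
\|\Td\|_{L^r\to L^s(Q_z)}\lc\delta^{\frac2s+\frac1{r'}}
\sup_{|\rho|\le C}\|S_\rho\|_{L^r(\R)\to L^s(\R^2)}.
\end{equation}

The factor $\delta^{-1}$ enters $\Psi_\rho$ and $a_\rho$ only through
difference quotients of smooth functions. So all their derivatives in
$(u,t)$ are bounded uniformly in $z$, $\delta$, $\rho$. Moreover
$\nabla_u\Psi_\rho=\phi_x(z+\delta u,Y_\rho(t))$, and therefore
\begin{equation}\label{approx}
\partial_t\nabla_u\Psi_\rho=\gamma_z'(t)+O(\delta),\qquad
\partial_t^2\nabla_u\Psi_\rho=\gamma_z''(t)+O(\delta).
\end{equation}
As $\delta\lc\eps$ is small, \eqref{gamma} shows that Theorem \ref{horm}(ii)
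applies with uniform constants. For $s=3r'\ge4$ the right side of
\eqref{slice} is thus
\[
\lc\delta^{5/s}\Lambda_s(\la)(\la\delta)^{-2/s}
=\Lambda_s(\la)\,\delta^{3/s}\la^{-2/s}.
\]
This proves \eqref{Lrs}. \qed

\subsection{Proof of \eqref{L2}}
By \eqref{approx} and \eqref{gamma} we have
$|\partial_t\partial_{u_1}\Psi_\rho|\approx1$. Theorem \ref{horm}(i), with
$n=1$ and $u_2$ frozen, gives $\|S_\rho\|_{L^2\to L^2}\lc(\la\delta)^{-1/2}$.
So \eqref{slice} yields the bound $\delta\la^{-1/2}$, which equals
$\delta^{-1/2}\la^{-1}$ when $\delta=\la^{-1/3}$.

Now let $\delta>\la^{-1/3}$. Splitting $\beta$ into two parts, we may assume
that $\det\phi_{xy}$ has constant sign on $\supp\chi_\delta$. By \eqref{det}
its size there is $\approx\delta$. We claim that
\begin{equation}\label{inj}
|\phi_x(x,w)-\phi_x(x,y)|\gc\delta|w-y|\qquad
\text{for }(x,y),(x,w)\in\supp\chi_\delta .
\end{equation}
Indeed $\phi_x(x,y)=\gamma_x(y_1)+O(\delta)$, and likewise for $w$, so by
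\eqref{gamma}
\[
|w-y|\lc|w_1-y_1|+\delta\lc|\phi_x(x,w)-\phi_x(x,y)|+\delta .
\]
This proves the claim unless $|w-y|\lc\delta$. In that case write
$\phi_x(x,w)-\phi_x(x,y)=A(w-y)$, where $A$ is the mean of
$\phi_{xy}(x,\cdot)$ over the segment from $y$ to $w$. Taylor expansion about
the midpoint of the segment shows that
\[
\det A=\tfrac12\big(\det\phi_{xy}(x,y)+\det\phi_{xy}(x,w)\big)+O(\delta^2).
\]
Hence $|\det A|\gc\delta$ and $\|A^{-1}\|\lc\delta^{-1}$, and \eqref{inj}
follows.

Let $Wf(x)=\zeta(\frac{x-z}\delta)\Td f(x)$. The kernel of $W^*W$ is
\[
H(y,w)=\int e^{i\la(\phi(x,w)-\phi(x,y))}\,
\zeta\big(\tfrac{x-z}\delta\big)^2\,
\overline{\chi_\delta(x,y)}\,\chi_\delta(x,w)\,dx .
\]
Put $V=\la\delta(\phi_x(x,w)-\phi_x(x,y))$. The exponential is reproduced by
the operator $(1+|V|^2)^{-1}(1-i\inn V{\delta\nabla_x})$. The derivatives
$(\delta\partial_x)^\alpha$ of the amplitude are bounded, and on its support
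\eqref{inj} gives
$|(\delta\partial_x)^\alpha V|\lc\la\delta^2|w-y|\lc|V|$ for $|\alpha|\ge1$.
Three integrations by parts therefore yield
\[
|H(y,w)|\lc\int_{|x-z|\le2\delta}(1+|V|)^{-3}\,
\one_{\supp\chi_\delta}(x,y)\,\one_{\supp\chi_\delta}(x,w)\,dx .
\]
For fixed $x$ the map $w\mapsto V$ is injective on
$\{w:(x,w)\in\supp\chi_\delta\}$, by \eqref{inj}, and its Jacobian has size
$\approx(\la\delta)^2\delta$. Integrating first in $w$ we obtain
\[
\sup_y\int|H(y,w)|\,dw\lc\delta^2\cdot\la^{-2}\delta^{-3}
=\delta^{-1}\la^{-2}.
\]
Since $|H|$ is symmetric, Schur's test gives
$\|W\|_{L^2\to L^2}\lc\delta^{-1/2}\la^{-1}$. This proves \eqref{L2} and
completes the proof of Theorem \ref{main}. \qed

\end{document}
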